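\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bs}{\boldsymbol}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\nf}[1]{\overrightarrow{n}_{#1}}
\newcommand{\nb}[1]{\overleftarrow{n}_{#1}}
\newcommand{\Yf}{\overrightarrow{\bs{Y}}}
\newcommand{\Yb}{\overleftarrow{\bs{Y}}}

\title{A Short Proof of the Capacity Theorem for the Linear Deterministic
Interference Channel with Noisy Channel-Output Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this report, a short and self-contained proof is given of the theorem of
Quintero, Perlaza and Gorce that determines the capacity region of the two-user
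linear deterministic interference channel with noisy channel-output feedback
(LD-IC-NOF). All values of the six channel parameters are treated at once. The
region is described by four inequalities per user, which involve the two rates
and the amount of interference that each user causes. In the converse, this
amount is a conditional entropy, and each inequality takes a few lines. In the
achievability part, it is a number of bits, and the same inequalities guarantee
that each receiver has enough signal levels for the bits it must decode. The
resulting codes are binary, linear and error-free. Random coding, typicality and
the Fourier--Motzkin elimination of the original proof are not needed, and no
earlier capacity result is invoked.

\medskip\noindent
\textbf{Keywords:} interference channel, linear deterministic model, noisy
feedback, zero-error linear codes.
\end{abstract}

\section{Notation}

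The index $i\in\{1,2\}$ refers to one transmitter-receiver pair, or user, and
$j$ always refers to the other. Statements involving $i$ are meant for both
values of $i$. Vectors are binary and are written in boldface. The first $k$
entries of $\bs{x}$ form the vector $[\bs{x}]_k$. The subspace of $\F^q$ formed
by the vectors that vanish outside their last $h$ entries is denoted by
$\mathcal{E}_h$. The $q\times q$ matrix $\bs{S}$ shifts a vector down by one
position. Thus, for $0\leqslant k\leqslant q$, the vector $\bs{S}^{q-k}\bs{x}$
consists of $q-k$ zeros followed by $[\bs{x}]_k$. Finally, $(x)^+=\max(x,0)$,
and entropies and rates are measured in bits.

\section{Problem Formulation}

The LD-IC-NOF of \cite{QPG} has six non-negative integer parameters. There are
$\nf{ii}$ bit-pipes from transmitter $i$ to receiver $i$, $n_{ji}$ from
transmitter $i$ to receiver $j$, and $\nb{ii}$ from receiver $i$ back to
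transmitter $i$. Let $q=\max(\nf{11},\nf{22},n_{12},n_{21})$. At channel use
$n$, the inputs $\bs{X}_{1,n},\bs{X}_{2,n}\in\F^q$ produce the outputs
\begin{equation}\label{EqChannel}
\Yf_{i,n}=\bs{S}^{q-\nf{ii}}\bs{X}_{i,n}+\bs{S}^{q-n_{ij}}\bs{X}_{j,n}.
\end{equation}
Output $i$ occupies $m_i$ levels, of which the lowest $g_i$ are lost in the
feedback link, where
\begin{equation}
m_i=\max(\nf{ii},n_{ij})\qquad\text{and}\qquad g_i=(m_i-\nb{ii})^+.
\end{equation}
That is, the signal fed back to transmitter $i$ is
$\Yb_{i,n}=\bs{S}^{g_i}\Yf_{i,n}$.

The messages $W_1$ and $W_2$ are independent and uniform over finite sets
$\mathcal{W}_1$ and $\mathcal{W}_2$. In a code of block-length $N$, the input
$\bs{X}_{i,n}$ is a function of $(W_i,\Yb_{i,1},\ldots,\Yb_{i,n-d})$, where the
total delay $d\geqslant1$ is any fixed integer. Receiver $i$ estimates $W_i$
from $(\Yf_{i,1},\ldots,\Yf_{i,N})$.

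\begin{definition}[Achievable Rate Pairs]
The pair $(R_1,R_2)$ is achievable if, along some sequence of codes with
$N\to\infty$, the rates $\frac1N\log|\mathcal{W}_i|$ tend to $R_i$ and both
error probabilities tend to zero. The capacity region
$\mathcal{C}(\nf{11},\nf{22},n_{12},n_{21},\nb{11},\nb{22})$ is the closure of
the set of achievable pairs.
\end{definition}

In \cite{QPG}, a transmission consists of a fixed number $T$ of blocks. This
gives the same region, because $T$ blocks form one code of length $NT$, and any
code can be repeated $T$ times.

\section{Main Results}

The theorem to be proved is the following.

\begin{theorem}[Quintero, Perlaza and Gorce {\cite[Theorem 1]{QPG}}]\label{Thm}
A pair of non-negative rates $(R_1,R_2)$ belongs to
$\mathcal{C}(\nf{11},\nf{22},n_{12},n_{21},\nb{11},\nb{22})$ if and only if, for
$i\in\{1,2\}$,
\begin{subequations}\label{EqThm}
\begin{align}
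R_i&\leqslant\min\big(\max(\nf{ii},n_{ji}),\max(\nf{ii},n_{ij})\big),
\label{Ta}\\
R_i&\leqslant\min\Big(\max(\nf{ii},n_{ji}),
 \max\big(\nf{ii},\nb{jj}-(\nf{jj}-n_{ji})^+\big)\Big),\label{Tb}\\
R_1+R_2&\leqslant\max(\nf{jj},n_{ij})+(\nf{ii}-n_{ij})^+,\label{Tc}\\
R_1+R_2&\leqslant\max\big((\nf{11}-n_{12})^+,n_{21},\nf{11}-g_1\big)\notag\\
 &\qquad+\max\big((\nf{22}-n_{21})^+,n_{12},\nf{22}-g_2\big),\label{Td}\\
2R_i+R_j&\leqslant\max(\nf{ii},n_{ji})+(\nf{ii}-n_{ij})^+\notag\\
 &\qquad+\max\big((\nf{jj}-n_{ji})^+,n_{ij},\nf{jj}-g_j\big).\label{Te}
\end{align}
\end{subequations}
\end{theorem}

The proof uses three more constants per user:
\begin{equation}
p_i=(\nf{ii}-n_{ji})^+,\qquad u_i=(n_{ji}-g_j)^+,\qquad
e_i=\max(n_{ij},\,p_i+u_j).
\end{equation}
Here $p_i$ counts the levels of transmitter $i$ that reach receiver $i$ only.
The meaning of $u_j\leqslant n_{ij}$ is seen by multiplying \eqref{EqChannel} by
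$\bs{S}^{g_i}$ and using $\bs{S}^q=\bs{0}$:
\begin{equation}\label{EqFeedback}
\Yb_{i,n}=\bs{S}^{g_i+q-\nf{ii}}\bs{X}_{i,n}+\bs{S}^{q-u_j}\bs{X}_{j,n}.
\end{equation}
Since transmitter $i$ knows its own input, feedback reveals to it exactly
$[\bs{X}_{j,n}]_{u_j}$. Both halves of the proof work with the following
description of the region.

\begin{lemma}\label{LemLoads}
A non-negative pair $(R_1,R_2)$ satisfies \eqref{EqThm} if and only if there
are numbers $a_1,a_2$, with $0\leqslant a_i\leqslant\min(R_i,n_{ji})$, such that
\begin{subequations}\label{EqLoads}
\begin{align}
R_i+a_j&\leqslant m_i,\label{La}\\
R_i-a_i&\leqslant p_i,\label{Lb}\\
R_i-a_i+a_j&\leqslant e_i,\label{Lc}\\
R_i&\leqslant\max(\nf{ii},u_i).\label{Ld}
\end{align}
\end{subequations}
If $R_1$ and $R_2$ are integers, then $a_1$ and $a_2$ can be taken to be
integers.
\end{lemma}

The number $a_i$ is called the \emph{load} of user $i$. It measures how much of
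receiver $j$ is occupied by the message of user $i$. Appendix~\ref{AppAch} turns
loads into a code, and Appendix~\ref{AppConv} extracts loads from any sequence
of reliable codes. Appendix~\ref{AppLoads} proves Lemma~\ref{LemLoads} by giving
a formula for the loads. Together, they prove Theorem~\ref{Thm}. The only
results taken for granted are Fano's inequality and the basic properties of
entropy.

Theorem~\ref{Thm} was proved in \cite{QPG} and, by the same methods, in the
journal article \cite{QPEG}. It contains the earlier results of Bresler and Tse
for the case without feedback \cite{BT}, of Suh and Tse for perfect feedback
\cite{ST}, of Sahai et al.\ for the symmetric channel with one perfect feedback
link \cite{Sahai}, and of Le et al.\ for the symmetric channel with noisy
feedback \cite{Le}. None of these is used below.

\subsection*{Comments on the Achievability Scheme}

Of the $R_i$ fresh bits that user $i$ sends per channel use, $a_i$ reach
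receiver $j$. As many of these as possible are placed on the $u_i$ levels that
transmitter $j$ overhears, and the two transmitters send them again, jointly,
$d$ channel uses later. The receivers decode backwards. This architecture is
that of \cite{QPG}. It combines rate splitting \cite{HK} with backward decoding
\cite{WM}, and related schemes appear in \cite{Tuninetti,ST,VSA,Le}.

The simplification lies in the construction and analysis of the code. In
\cite{QPG}, a random four-layer codebook leads to a union bound with $31$ terms,
and a Fourier--Motzkin elimination leads to $22$ rate bounds, which must then be
evaluated and matched with \eqref{EqThm}. Here, a code is first designed for
each receiver as if the other were absent. This only requires putting different
bits on different levels, and \eqref{EqLoads} guarantees that there is room. The
two designs are then merged, using the fact that a vector space is never the
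union of two proper subspaces. The first step is the case of nested sets in
Hall's theorem \cite{Hall}. The second adapts, to two receivers, the argument of
Jaggi et al.\ for multicast network codes \cite{Jaggi}. Both are proved in full.
For channels without feedback, linear codes were obtained by Xu et al.\
\cite{Xu} from random precoders, rank conditions and Fourier--Motzkin
elimination, and by Qiu, Huang and Yuan \cite{Qiu} from generator matrices
designed regime by regime.

\subsection*{Comments on the Converse Region}

In \cite{QPG}, the bounds \eqref{Ta} and \eqref{Tc} are quoted from \cite{ST},
and each of the other three has its own genie-aided derivation. Here, no sum of
rates is bounded directly. The load $a_i$ is defined as the entropy per channel
use of the interference at receiver $j$, given $W_j$. Only the inequalities
\eqref{EqLoads} are proved, each of which involves a single rate, and
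\eqref{Tc}--\eqref{Te} are sums of them.

The ingredients have precedents. Conditioning an output on the interference
caused by its own transmitter goes back to El Gamal and Costa \cite{EGC}. The
recursive reconstruction of an input under feedback is used in \cite{ST}. Step
$(b)$ in Appendix~\ref{AppConv} is in the spirit of the dependence-balance bound
\cite{HW}; see also \cite{VSA}. When $u_1=u_2=0$, the system \eqref{EqLoads} has
the form of the Chong--Motani--Garg inner bound \cite{CMGE}, with $a_i$ as the
common rate.

\subsection*{Discussion}

The proof also shows that the capacity region is unchanged if the error
probability is required to be zero. Moreover, each integer pair in the region is
achieved by a time-invariant binary linear code whose only overhead is $d$
channel uses at the end of the block.

\subsubsection*{Example: a code with all three types of bits}

Consider $\mathcal{C}(4,4,2,2,3,3)$, for which $m_i=4$, $p_i=2$, $u_i=1$ and
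$e_i=3$. The pair $(R_1,R_2)=(4,1)$ has the loads $(a_1,a_2)=(2,0)$. It is not
achievable without feedback, where \eqref{Te} reads $2R_1+R_2\leqslant8$. (This
forward channel and rate pair are used in \cite{VSA} to illustrate rate-limited
feedback.) User $1$ sends a relayed bit $s_n$, a common bit $c_n$ and two
private bits $w_n,w'_n$, while user $2$ sends one private bit $v_n$:
\begin{align*}
\bs{X}_{1,n}&=(s_n+s_{n-d},\,c_n,\,w_n,\,w'_n)^\sfT,&
\Yf_{1,n}&=(s_n+s_{n-d},\,c_n,\,w_n+s_{n-d},\,w'_n)^\sfT,\\
\bs{X}_{2,n}&=(s_{n-d},\,0,\,v_n,\,0)^\sfT,&
\Yf_{2,n}&=(s_{n-d},\,0,\,v_n+s_n+s_{n-d},\,c_n)^\sfT.
\end{align*}
Transmitter $2$ learns $s_n$ from the third entry of $\Yf_{2,n}$. A receiver
that knows $s_n$ obtains $s_{n-d}$ and its own bits of channel use $n$, and so
it can continue backwards.

\section{Conclusions}

In this report, the capacity region of the LD-IC-NOF has been derived for all
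values of the parameters from the single system \eqref{EqLoads}. Read as
inequalities between entropies, this system gives the converse. Read as a count
of signal levels, it gives error-free binary linear codes.

\appendix

\section{Proof of Achievability}\label{AppAch}

Let $(R_1,R_2)$ satisfy \eqref{EqThm}. Until the last paragraph, assume that
both rates are integers, and fix integer loads $a_1,a_2$ as in
Lemma~\ref{LemLoads}.

\medskip\noindent\textbf{Codebook Generation.}
The message of user $i$ is split into $R_i$ \emph{streams}, each carrying one
bit per channel use. Of these, $\min(a_i,u_i)$ are called \emph{relayed},
$(a_i-u_i)^+$ are called \emph{common}, and $R_i-a_i$ are called \emph{private}.
Receiver $i$ will decode the set $\mathcal{K}_i$ of all streams other than the
private streams of user $j$. Note that $|\mathcal{K}_i|=R_i+a_j$.

Write \eqref{EqChannel} as $\Yf_{i,n}=\bs{G}_i\bs{X}_n$, where
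$\bs{X}_n=(\bs{X}_{1,n},\bs{X}_{2,n})\in\F^{2q}$ is the joint input. Each stream
$k$ will be sent along a vector $\bs{z}_k$, taken from the subspace
$\mathcal{Z}_k$ of joint inputs $(\bs{x}_1,\bs{x}_2)$ defined in the table
below. By \eqref{EqChannel}, $\bs{G}_i\mathcal{Z}_k=\mathcal{E}_h$, with $h$
given in the last column. This number is the \emph{height} of stream $k$ at
receiver $i$.
\begin{center}
\begin{tabular}{lll}
\toprule
Stream $k$ & Conditions defining $\mathcal{Z}_k$ & Height at receiver $i$\\
\midrule
relayed, either user & none & $m_i$\\
common, user $i$ & $\bs{x}_j=\bs{0}$, $[\bs{x}_i]_{u_i}=\bs{0}$
 & $(\nf{ii}-u_i)^+$\\
private, user $i$ & $\bs{x}_j=\bs{0}$, $[\bs{x}_i]_{n_{ji}}=\bs{0}$ & $p_i$\\
common, user $j$ & $\bs{x}_i=\bs{0}$, $[\bs{x}_j]_{u_j}=\bs{0}$
 & $n_{ij}-u_j$\\
private, user $j$ & $\bs{x}_i=\bs{0}$, $[\bs{x}_j]_{n_{ij}}=\bs{0}$ & $0$\\
\bottomrule
\end{tabular}
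\end{center}
A list $(\bs{z}_k)$, with $\bs{z}_k\in\mathcal{Z}_k$ for every stream $k$, is
\emph{good for receiver $i$} if the vectors $\bs{G}_i\bs{z}_k$,
$k\in\mathcal{K}_i$, are linearly independent.

\begin{lemma}\label{LemCode}
Some list is good for both receivers.
\end{lemma}

\begin{proof}
\emph{Step 1: one receiver.} The claim is that every non-empty set
$\mathcal{A}\subseteq\mathcal{K}_i$ contains a stream whose height at receiver
$i$ is at least $|\mathcal{A}|$. If $\mathcal{A}$ contains a relayed stream,
this follows from $|\mathcal{A}|\leqslant R_i+a_j\leqslant m_i$. Suppose that it
contains none. If a user $l$ has any common stream, then it has exactly $u_l$
relayed streams, and hence $a_l-u_l$ common streams and $R_l-u_l$ streams that
are not relayed. This gives the second column of the next table, whose rows
cover all cases. In the last two rows, $\mathcal{A}$ may also contain private
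streams of user $i$.
\begin{center}\small
\begin{tabular}{llll}
\toprule
Types present in $\mathcal{A}$ & $|\mathcal{A}|$ is at most
 & Largest height is at least & Use\\
\midrule
common of $j$ & $a_j-u_j$ & $n_{ij}-u_j$ & $a_j\leqslant n_{ij}$\\
private of $i$ & $R_i-a_i$ & $p_i$ & \eqref{Lb}\\
private of $i$, common of $j$ & $R_i-a_i+a_j-u_j$
 & $\max(p_i,n_{ij}-u_j)=e_i-u_j$ & \eqref{Lc}\\
common of $i$ & $R_i-u_i$ & $(\nf{ii}-u_i)^+$ & \eqref{Ld}\\
common of $i$, common of $j$ & $R_i-u_i+a_j-u_j$ & $m_i-u_i-u_j$ & \eqref{La}\\
\bottomrule
\end{tabular}
\end{center}
In each row, the inequality in the last column says that the second entry does
not exceed the third. This proves the claim.

Now order $\mathcal{K}_i$ by non-decreasing height. By the claim, applied to the
first $r$ streams, the $r$-th stream has height at least $r$. Its vector can
therefore be chosen so that its image under $\bs{G}_i$ is the $r$-th unit vector
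from the bottom. With $\bs{z}_k=\bs{0}$ for $k\notin\mathcal{K}_i$, this gives a
list $(\bs{z}^{(i)}_k)$ that is good for receiver $i$.

\emph{Step 2: both receivers.} The two lists are made equal one stream at a
time, while list $i$ stays good for receiver $i$. If stream $k$ lies outside
some $\mathcal{K}_i$, copy the entry of list $j$ into list $i$. Otherwise,
consider the subspaces
\[
\mathcal{B}_i=\Big\{\bs{z}\in\mathcal{Z}_k:\ \bs{G}_i\bs{z}\in
\operatorname{span}\big\{\bs{G}_i\bs{z}^{(i)}_l:\
l\in\mathcal{K}_i\setminus\{k\}\big\}\Big\},\qquad i\in\{1,2\}.
\]
Then $\bs{z}^{(i)}_k\notin\mathcal{B}_i$, and any vector in
$\mathcal{Z}_k\setminus\mathcal{B}_i$ can replace $\bs{z}^{(i)}_k$ in list $i$.
One of the three vectors $\bs{z}^{(1)}_k$, $\bs{z}^{(2)}_k$,
$\bs{z}^{(1)}_k+\bs{z}^{(2)}_k$ lies outside
$\mathcal{B}_1\cup\mathcal{B}_2$. Indeed, if the first two do not, then each
subspace contains exactly one of them, and so neither contains their sum. Put
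that vector in both lists.
\end{proof}

Fix a list as in Lemma~\ref{LemCode}. In addition, assign to the relayed streams
$k$ of user $i$ distinct unit vectors $\bs{t}_k\in\F^{2q}$, located among the
first $u_i$ entries of input $i$.

\medskip\noindent\textbf{Encoding.}
Stream $k$ carries the message bits $b_{k,1},\ldots,b_{k,N-d}$. Set $b_{k,n}=0$
for all other $n$. The joint input at channel use $n\in\{1,\ldots,N\}$ is
\begin{equation}\label{EqEncoder}
\bs{X}_n=\sum_{k\text{ relayed}}\big(b_{k,n}\bs{t}_k+b_{k,n-d}\bs{z}_k\big)
+\sum_{k\text{ not relayed}}b_{k,n}\bs{z}_k .
\end{equation}
To form its half of $\bs{X}_n$, transmitter $i$ needs only its own message and
the relayed bits $b_{k,n-d}$ of user $j$. It has them in time, by induction on
$n$. For $n\leqslant d$ they are zero. For $n>d$, the transmitter knows
$[\bs{X}_{j,n-d}]_{u_j}$ by \eqref{EqFeedback}. Common and private streams do
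not contribute to these entries, and the relayed bits $b_{k,n-2d}$ are already
known. Subtracting the contribution of the latter leaves the relayed bits
$b_{k,n-d}$ of user $j$, each in its own entry.

\medskip\noindent\textbf{Decoding.}
Receiver $i$ processes $n=N,N-1,\ldots,1$. At step $n$ it knows the relayed bits
$b_{k,n}$ of both users: they are zero if $n>N-d$, and otherwise they were found
at step $n+d$. It subtracts the terms $b_{k,n}\bs{G}_i\bs{t}_k$ from
$\Yf_{i,n}$. The private streams of user $j$ have height $0$, so by
\eqref{EqEncoder} the remainder is a linear combination of the independent
vectors $\bs{G}_i\bs{z}_k$, $k\in\mathcal{K}_i$. Its coefficients are $b_{k,n-d}$
for the relayed streams and $b_{k,n}$ for the others. Hence receiver $i$
recovers all $(N-d)R_i$ bits of its message without error, and $(R_1,R_2)$ is
achievable.

\medskip\noindent\textbf{Non-Integer Rates.}
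Let $R_1$ and $R_2$ be rational, with common denominator $L$. Group the channel
uses in runs of $L$, and interleave the $L$ vectors of each run, listing their
first entries, then their second entries, and so on. A shift by $r$ of each
vector becomes a shift by $Lr$ of the interleaved vector. Thus a run is one use
of the LD-IC-NOF with all six parameters multiplied by $L$, and its feedback can
be used $d$ runs later. The bounds \eqref{EqThm} are homogeneous, so the integer
pair $(LR_1,LR_2)$ satisfies them for that channel and is achievable on it.
Hence $(R_1,R_2)$ is achievable on the original channel. Finally, decreasing the
rates preserves \eqref{EqThm}, so every pair satisfying \eqref{EqThm} is a limit
of rational pairs that do. \qed

\section{Proof of Converse}\label{AppConv}

\noindent\textbf{Notation.}
Fix a code of block-length $N$. Let $\bs{V}_{i,n}=[\bs{X}_{i,n}]_{n_{ji}}$ be
the part of input $i$ that reaches receiver $j$, and let
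$\bs{U}_{i,n}=[\bs{X}_{i,n}]_{u_i}$ be the part of $\bs{V}_{i,n}$ that
transmitter $j$ overhears. A symbol without a time index stands for the whole
sequence of length $N$. Two facts are needed.
\begin{itemize}
\item[(F1)] \emph{$\bs{X}_i$ is a function of $(W_i,\bs{U}_j)$, and hence of
$(W_i,\bs{V}_j)$.} This follows by induction on $n$. The input $\bs{X}_{i,n}$ is
a function of $W_i$ and of earlier feedback, which by \eqref{EqFeedback} is a
function of earlier terms of $\bs{X}_i$ and $\bs{U}_j$.
\item[(F2)] \emph{$(W_i,\bs{V}_j)$ and $(W_i,\Yf_i)$ determine each other.}
Each pair determines $\bs{X}_i$, the first by (F1) and the second because
feedback is a function of the output. Given $\bs{X}_i$, the sequences $\bs{V}_j$
and $\Yf_i$ determine each other by \eqref{EqChannel}.
\end{itemize}
Define the rates and the loads of the code by
\[
NR_i=H(W_i),\qquad Na_i=H(\bs{V}_i\mid W_j).
\]
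Since $\bs{V}_i$ consists of $Nn_{ji}$ bits and is a function of $(W_1,W_2)$, it
holds that $0\leqslant a_i\leqslant\min(R_i,n_{ji})$. Let
$N\delta=\max_iH(W_i\mid\Yf_i)$. From (F2) and from the independence of the
messages, respectively,
\begin{align}
N(R_i+a_j)&=H(W_i,\bs{V}_j)=H(W_i,\Yf_i)\leqslant H(\Yf_i)+N\delta,
\label{EqOne}\\
NR_i&=H(W_i\mid W_j)\leqslant H(\Yf_i\mid W_j)+N\delta.\label{EqTwo}
\end{align}
Each inequality in \eqref{EqLoads} is now proved with $\delta$ added to its
right-hand side.

\medskip\noindent\textbf{Proof of \eqref{La}:}
Every output $\Yf_{i,n}$ lies in $\mathcal{E}_{m_i}$, so
$H(\Yf_i)\leqslant Nm_i$. Apply \eqref{EqOne}.

\medskip\noindent\textbf{Proof of \eqref{Lb}:}
By (F1), $(W_j,\bs{V}_i)$ determines $\bs{X}_j$. Only $p_i$ further entries of
each $\bs{X}_{i,n}$ are then needed to determine $\Yf_i$. Hence
$H(\Yf_i\mid W_j)\leqslant Na_i+Np_i$. Apply \eqref{EqTwo}.

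\medskip\noindent\textbf{Proof of \eqref{Lc}:}
Starting from
$H(\Yf_i)\leqslant H(\bs{V}_i,\bs{U}_j)+H(\Yf_i\mid\bs{V}_i,\bs{U}_j)$,
\begin{align*}
H(\Yf_i)
&\leqslant H(\bs{V}_i,\bs{U}_j\mid W_j)+I(W_j;\bs{V}_i,\bs{U}_j)
 +H(\Yf_i\mid\bs{V}_i,\bs{U}_j)\\
&\leqslant Na_i+Nu_j+N\max(p_i,n_{ij}-u_j)\\
&=N(a_i+e_i).
\end{align*}
The three terms are bounded as follows.
\begin{itemize}
\item[$(a)$] By (F1), $\bs{U}_j$ is a function of $(W_j,\bs{V}_i)$. So the first
term equals $Na_i$.
\item[$(b)$] By (F1), $\bs{V}_i$ is a function of $(W_i,\bs{U}_j)$. So the
second term is at most
$I(W_j;W_i,\bs{U}_j)=I(W_j;\bs{U}_j\mid W_i)\leqslant Nu_j$.
\item[$(c)$] Once the contributions of $\bs{V}_{i,n}$ and $\bs{U}_{j,n}$ are
subtracted, the two summands in \eqref{EqChannel} lie in $\mathcal{E}_{p_i}$ and
$\mathcal{E}_{n_{ij}-u_j}$. Their sum lies in the larger of these two nested
spaces, which bounds the third term.
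\end{itemize}
Apply \eqref{EqOne}.

\medskip\noindent\textbf{Proof of \eqref{Ld}:}
Together with $W_j$, the first $\max(\nf{ii},u_i)$ entries of the inputs
$\bs{X}_{i,1},\ldots,\bs{X}_{i,N}$ determine $\bs{X}_j$ by (F1), and then $\Yf_i$
by \eqref{EqChannel}. Hence $H(\Yf_i\mid W_j)\leqslant N\max(\nf{ii},u_i)$.
Apply \eqref{EqTwo}.

\medskip
Along a sequence of codes that achieves a given rate pair, $\delta\to0$ by
Fano's inequality. The loads are bounded, so they converge along a subsequence.
The limits satisfy the conditions of Lemma~\ref{LemLoads}, and therefore the
rate pair lies in the closed region \eqref{EqThm}. \qed

\section{Proof of Lemma~\ref{LemLoads}}\label{AppLoads}

\noindent\textbf{Rewriting \eqref{EqThm}.}
By definition, $\max(\nf{ii},n_{ji})=n_{ji}+p_i$ and
$(\nf{ii}-n_{ij})^+=m_i-n_{ij}$. The right-hand side of \eqref{Tb} is therefore
\[
\max\big(\nf{ii},\min(n_{ji},\,n_{ji}+\nb{jj}-m_j)\big)
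=\max(\nf{ii},n_{ji}-g_j)=\max(\nf{ii},u_i).
\]
Since $u_j\leqslant n_{ij}$, it holds that
$e_i=\max(n_{ij},\nf{ii}-n_{ji}+u_j)$, and so
\[
\max\big((\nf{ii}-n_{ij})^+,n_{ji},\nf{ii}-g_i\big)
=\max(n_{ji},\,\nf{ii}-n_{ij}+u_j)=e_i+n_{ji}-n_{ij}.
\]
The first bound in \eqref{Ta} is repeated in \eqref{Tb}. After substitution,
\eqref{EqThm} becomes
\begin{subequations}\label{EqShort}
\begin{align}
R_i&\leqslant m_i,\label{Sa}\\
R_i&\leqslant\max(\nf{ii},u_i),\label{Sb}\\
R_1+R_2&\leqslant m_i+p_j,\label{Sc}\\
R_1+R_2&\leqslant e_1+e_2,\label{Sd}\\
2R_i+R_j&\leqslant m_i+p_i+e_j.\label{Se}
\end{align}
\end{subequations}

\noindent\textbf{From \eqref{EqLoads} to \eqref{EqShort}.}
The bound \eqref{Sa} follows from \eqref{La} and $a_j\geqslant0$, and \eqref{Sb}
is \eqref{Ld}. Adding \eqref{La} for user $i$ and \eqref{Lb} for user $j$ gives
\eqref{Sc}. Adding \eqref{Lc} for both users gives \eqref{Sd}. Adding \eqref{La}
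and \eqref{Lb} for user $i$ and \eqref{Lc} for user $j$ gives \eqref{Se}.

\medskip\noindent\textbf{From \eqref{EqShort} to \eqref{EqLoads}.}
Let $\ell_i=(R_i-p_i)^+$ and
\begin{equation}
a_i=\max(\ell_i,\ \ell_j+R_i-e_i).
\end{equation}
These numbers are non-negative, and they are integers if the rates are.
Condition \eqref{Lb} holds because $a_i\geqslant\ell_i$, and \eqref{Ld} is
\eqref{Sb}. Conditions \eqref{La} and \eqref{Lc} follow from
\begin{align*}
R_i+a_j&=\max\big(R_i,\ R_1+R_2-p_j,\ R_1+R_2-e_j,\ 2R_i+R_j-p_i-e_j\big)
 \leqslant m_i,\\
R_i+a_j-e_i&=\max\big(\ell_j+R_i-e_i,\ \ell_i+R_1+R_2-e_1-e_2\big)
 \leqslant a_i,
\end{align*}
where the first line uses \eqref{Sa}, \eqref{Sc}, $e_j\geqslant p_j$ and
\eqref{Se}, and the second uses \eqref{Sd}.

It remains to check that $a_i\leqslant\min(R_i,n_{ji})$. By \eqref{Sb},
$R_i\leqslant p_i+n_{ji}$, so $\ell_i\leqslant\min(R_i,n_{ji})$. The term
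$\ell_j+R_i-e_i$ is at most $R_i$ because $\ell_j\leqslant n_{ij}\leqslant e_i$.
It is at most $n_{ji}$ because
\[
\ell_j+R_i\leqslant a_j+R_i\leqslant m_i
\leqslant\max(p_i+n_{ji},\,n_{ij})\leqslant e_i+n_{ji}.
\]
This proves Lemma~\ref{LemLoads}, and with it Theorem~\ref{Thm}. \qed

\end{document}
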